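\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{The Saturation Rule for Poisson Hail on a Wireless Ground}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poisson hail on a wireless ground is a spatial queue in which a customer waits for the earlier customers whose exclusion sets meet its own, and is then served at a rate set by interference. Its stability threshold is known for Poisson arrivals on a compact set that can be covered by a chain of exclusion sets. We show that compactness and covering can both be dropped. For i.i.d.\ customers with a connected conflict relation, the critical arrival rate is the throughput of the saturated system, although the dynamics is not monotone. The arrival times may be stationary and ergodic, and so may the customers themselves if covering events occur. In the original setting, we also prove null recurrence at the critical rate. Connectedness cannot be dropped: we give a planar network with Poisson arrivals and Shannon rates that is stable in light traffic, unstable in heavier traffic, and stable again in still heavier traffic.
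\end{abstract}

\section{Introduction}

\subsection{Background}
A transmitter that senses the medium defers to its close neighbors, and is then slowed down by the more distant ones. Baccelli, Feng and Foss \cite{BFF} combined these two effects in a model called \emph{Poisson Hail on a Wireless Ground} (PHWG). The basic question is how much traffic such a system can carry.

The main theorem of \cite{BFF} assumes Poisson arrivals with i.i.d.\ marks on a compact set, together with a covering condition on the exclusion sets. It identifies a critical intensity $\Lambda_c$. Below $\Lambda_c$ the workload converges in total variation. Above $\Lambda_c$, under an additional uniform condition on service times, it grows linearly. We know of no stronger result for this model. The authors ask whether independence can be relaxed, whether the space can be non-compact, and whether one can get around the lack of monotonicity that prevents the use of the saturation rule.

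\subsection{Taxonomy and Motivations}
The saturation rule of Baccelli and Foss \cite{BF95} says that if $N$ customers arriving together are cleared in time about $\gamma N$, then the critical arrival rate is $1/\gamma$. It requires monotone dynamics. Exclusion without interference is monotone: this is Poisson hail on a hot ground \cite{BF11,FKM,MW}. Interference without exclusion is monotone too \cite{SB}. When both are present, delaying one customer can help another.

What can be proved then depends on the precedence order between customers. There are three cases.
\begin{itemize}
\item \textbf{Orders with posts.} A post is a customer that must be served after all earlier customers and before all later ones. The term comes from random partial orders \cite{ABBJ}; see also the skeleton points of \cite{DFK}. The zigzag events of \cite{BFF} produce posts, which split the input into blocks that never interact.
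\item \textbf{Connected conflicts without posts.} This occurs on unbounded spaces. However congested the center is, remote customers keep being served on arrival and interfering with it.
\item \textbf{Disconnected conflicts.} The network falls into parts that interfere but never wait for each other, as in queues with coupled service rates \cite{BJL}.
\end{itemize}

\subsection{Contributions}
We prove the saturation rule in the first two cases and disprove it in the third.

Theorem~\ref{th:erg} covers stationary ergodic marks with posts, and i.i.d.\ marks with connected conflicts anywhere in $\mathbb R^d$. The arrival times are stationary and ergodic, with finite total intensity. Below $1/\gamma$ we construct a stationary regime, and above it we find the exact growth rate of the workload. Only first moments are assumed.

Theorem~\ref{th:poi} treats Poisson arrivals. It gives convergence of the whole configuration, and instability with no additional condition. Under the covering condition of \cite{BFF}, it also settles the case $\Lambda=\Lambda_c$.

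Theorem~\ref{th:ex} shows that with disconnected conflicts there may be no threshold at all. Non-monotone stability regions are known for multiclass networks \cite{Dumas}. Here the phenomenon occurs with a single service per customer, when all arrival rates are multiplied by a common factor.

\subsubsection{Mathematical Approach}
We use a chain of conflicting customers as a clock. Customers that are only loosely tied to this chain are active for a small fraction of the time. This allows the saturated system to regenerate at points that we call cuts, which take over the role of the zigzags of \cite{BFF}. Like the regeneration times of \cite{FZ}, cuts depend on both the past and the future. We then cover most of any congested period by windows in which the system behaves exactly like a saturated one. The covering device is borrowed from the proof of the ergodic theorem in \cite{KW}. Stationary regimes are obtained as weak solutions in the sense of \cite{AK}, and uniqueness comes from renovating events \cite{BoF}.

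\subsubsection{Implications for Wireless Networks}
Capacity is often measured with all buffers full. For local first-come-first-served access, our results justify this practice when conflicts are connected. They also show that it can be wrong when a link suffers interference from transmitters that it cannot sense.

\subsection{Paper Organization}
Section~\ref{sec:dyn} sets up the model. Section~\ref{sec:stab} analyzes congested periods and states the two stability theorems. Section~\ref{sec:ex} contains the counterexamples, and Section~\ref{sec:open} lists what remains open. The stability theorems are proved in the appendix.

\section{Description of the Dynamics}\label{sec:dyn}

\subsection{Arrival Process}
Customers are labeled by $\mathbb Z$. Customer $n$ arrives at time $t_n$, where $t_0=0$ and $\tau_n=t_{n+1}-t_n>0$. Its mark $\xi_n=(x_n,S_n,h_n)$ consists of a location $x_n\in\mathbb R^d$, a closed exclusion set $S_n\ni x_n$, and a height (file size) $h_n>0$. These three components may be dependent.

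For weights $\varphi(v)$ and a set $F$ of labels, we write $\varphi(F)=\sum_{v\in F}\varphi(v)$. In particular, $h(F)$ is the total height of $F$. Probability spaces are complete, so that suprema of Borel functions over initial states are measurable.

\subsection{Service Discipline and Service Rate}
Two customers \emph{conflict} if their exclusion sets meet. Write $u\prec v$ if there are labels $u=u_0<\dots<u_k=v$, $k\ge1$, in which consecutive customers conflict. Then $u$ is an \emph{ancestor} of $v$, and $v$ is a \emph{descendant} of $u$.

A customer in the system is \emph{active} once all earlier customers in conflict with it have left. When the active set is $A$, the residual height of $v\in A$ decreases at a rate $r(v,A)$, and $v$ leaves when it reaches zero. The rate is a measurable function of the mark of $v$ and of the marks in $A$. We assume only that, for some positive constants $\kappa$ and $c$,
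\begin{equation}\label{eq:rate}
\kappa/|A|\le r(v,A)\le c .
\end{equation}
In particular, a non-empty system works at total rate at least $\kappa$.

The PHWG model uses the Shannon rate
\begin{equation}\label{eq:shannon}
r(v,A)=b\log\Big(1+\frac{P}{w+\sum_{u\in A\setminus\{v\}}l(\|x_u-x_v\|)}\Big),
\end{equation}
with bandwidth $b$, signal power $P$, noise $w$, and a bounded non-increasing attenuation function $l$. By concavity of the logarithm, \eqref{eq:rate} holds with $\kappa=b\log(1+P/\max(w,l(0)))$. The general interaction functions of \cite[Section V]{BFF} also satisfy \eqref{eq:rate}.

\subsection{Construction of the Model}
Fix the marks. A \emph{state} consists of the label $a$ of the last arrival and of residual heights $z_v\in[0,h_v]$. We require that $z_v=h_v$ for $v>a$, that $z_v=0$ for all sufficiently small $v$, and that
\begin{equation}\label{eq:adm}
z_v<h_v\ \text{ and }\ u\prec v\quad\Longrightarrow\quad z_u=0 .
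\end{equation}
Customer $v$ is \emph{gone} if $z_v=0$, and \emph{present} if $v\le a$ and $z_v>0$. A present customer is active exactly when all its ancestors are gone. Hence, in any set of customers that is closed under taking ancestors, the oldest present member is active.

Rates are constant between arrivals and departures, and the dynamics preserves \eqref{eq:adm}. A \emph{run} is a right-continuous trajectory that starts from any state and receives the subsequent customers in order. Their arrival times may be arbitrary, with ties allowed, and arrivals may cease. At time $t$, the \emph{front} $f(t)$ is the smallest label that is not gone, and the \emph{backlog} is
\[
q(t)=a(t)+1-f(t).
\]
The backlog bounds the number of customers present, and vanishes only when the system is empty. We write $q_n$ for the backlog found by customer $n$, after any simultaneous departures. As in \cite{BFF}, $W(t)$ is the time needed to empty the system if all arrivals after $t$ are suppressed.

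A \emph{finite initial configuration} is a finite list of extra customers, with arbitrary marks, placed ahead of customer $0$. Suppose that $t_n/n$ has a positive limit. Then the oldest customer is served at a rate at least of order $1/(1+t)$, so the extra customers leave in finite time. From then on the trajectory is a run in which all negative labels are gone. It is therefore enough to study runs.

\section{Stability}\label{sec:stab}
This section shows that a congested system behaves, to first order, like a single server with a constant service time $\gamma$.

\subsection{Main Statistical Assumptions}
\subsubsection{Assumptions on the Arrival Process}
The following is always in force.

\smallskip\noindent\textbf{Assumption E.} The sequence $(\tau_n,\xi_n)$ is stationary and ergodic, with $\E\tau_0=1/\Lambda<\infty$ and $\E h_0<\infty$.\smallskip

\subsubsection{Assumptions on Exclusion Sets}
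Throughout this section we also make \emph{one} of the next two assumptions.

\smallskip\noindent\textbf{Assumption C (connected conflicts).} The marks are i.i.d., and some point of $\mathbb R^d$ belongs to $S_0$ with positive probability. For every measurable set $\mathcal M$ of marks with $0<\P(\xi_0\in\mathcal M)<1$,
\[
\P(\xi_0\in\mathcal M,\ \xi_1\notin\mathcal M,\ S_0\cap S_1\neq\emptyset)>0 .
\]

\noindent\textbf{Assumption P (posts).} With positive probability, $u\prec0\prec v$ for all $u<0<v$.\smallskip

\begin{Rem}
The covering condition of \cite{BFF}, called A3 there, concerns i.i.d.\ marks located in a compact set. It requires this set to be a union of non-empty sets $B_1,\dots,B_k$ with $B_i\cap B_{i+1}\ne\emptyset$ and $\P(B_i\subseteq S_0)>0$. This implies C. A zigzag is a string of $2k$ consecutive customers that cover $B_1,\dots,B_k,B_k,\dots,B_1$ in this order. Its two middle customers are posts. So P holds for any stationary marks in which zigzags have positive probability.
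\end{Rem}

\begin{Rem}
Assumption C holds for balls of a fixed radius $R>0$ whenever the law of $x_0$ has connected support. Posts need not exist. For example, let $x_0$ have density proportional to $e^{-\|x\|}$, and take infinitely many disjoint balls of radius $3R$. The first customer after $0$ to fall in such a ball lands within $R/2$ of its center with probability bounded below, independently for different balls. Hence infinitely many later customers are not descendants of $0$.
\end{Rem}

\subsection{Block Representation}

\begin{Lem}\label{lem:spine}
There are a constant $h_*>0$ and a chain of customers $\dots\prec s_0\prec s_1\prec\cdots$, chosen from the marks in a shift-covariant way, with the following properties. All members of the chain have height at least $h_*$, and a.s.\ every customer has an ancestor and a descendant in the chain.
\end{Lem}
\begin{proof}
Under P, take the posts of height at least $h_*$, with $h_*$ small.

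Under C, choose a point $o$ and $h_*>0$ such that the set of marks $\mathcal B=\{o\in S,\ h\ge h_*\}$ has positive probability. Take the customers with marks in $\mathcal B$. Let $\mathcal M\supseteq\mathcal B$ be the set of marks whose bearer a.s.\ has a descendant with a mark in $\mathcal B$. A mark that conflicts with a subset of $\mathcal M$ of positive probability belongs to $\mathcal M$, as one sees by considering the first later customer with a mark in that subset. By C, the set $\mathcal M$ has probability one. Reversing time gives the ancestors.
\end{proof}

We call this chain the \emph{spine}, and index it so that $s_0\le0<s_1$. Let $p>0$ be its density, let $\P^0=\P(\,\cdot\mid s_0=0)$, and put $\delta=h_*/c$. For a customer $v$, set
\[
\alpha(v)=\max\{i:s_i\prec v\},\qquad \beta(v)=\min\{i:v\preceq s_i\},\qquad \rho(v)=s_{\beta(v)}-s_{\alpha(v)} .
\]
We call $\rho(v)$ the \emph{span} of $v$. It is finite, but we assume nothing about its moments. Each set $\{v:\alpha(v)<i\}$ is closed under taking ancestors.

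Define the \emph{groups} $G_i=\{v:\alpha(v)=i\}$, and let $G_{[i,j)}=G_i\cup\dots\cup G_{j-1}$. Note that $s_{i+1}\in G_i$. Every customer lies in exactly one group. For non-negative shift-covariant weights $\varphi$, stationarity therefore gives $\E^0\varphi(G_0)=\E\varphi(0)/p$. So groups are finite, and by the ergodic theorem, a.s.\ for every $i$,
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}\frac{\varphi(G_{[i,i+n)})}{n}=\lim_{n\to\infty}\frac{\varphi(G_{[i-n,i)})}{n}=\frac{\E\varphi(0)}{p}.
\end{equation}

A run is in \emph{phase} $i$ when $s_i$ is gone and $s_{i+1}$ is not. We then call $e(t)=s_{i+1}$ the \emph{head}; clearly $f(t)\le e(t)$. A complete phase lasts at least $\delta$. A customer $v$ that is active in phase $i$ satisfies
\begin{equation}\label{eq:near}
\alpha(v)\le i<\beta(v),\qquad\text{and hence}\qquad |v-s_{i+1}|<\rho(v).
\end{equation}

The next lemma shows that customers of large span are seldom active, even though the size of the active set is not bounded.

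\begin{Lem}\label{lem:wide}
For positive integers $K\le k$, put
\[
g(v)=\kappa^{-1}h_v\big(\one\{\rho(v)>K\}+2K\,\one\{\rho(v)>k\}\big).
\]
Suppose that only customers from a set $V$ are active during some time interval of a run. Then the time in this interval during which some customer of span larger than $k$ is active is at most $g(V)$. Moreover, $\E g(0)$ can be made arbitrarily small by taking first $K$ and then $k$ large.
\end{Lem}
\begin{proof}
By \eqref{eq:near}, at most $2K$ active customers have span at most $K$. Whenever the active set $A$ contains a customer of span larger than $k$, we thus have
\[
1\le\frac1{|A|}\sum_{v\in A}\big(\one\{\rho(v)>K\}+2K\,\one\{\rho(v)>k\}\big).
\]
Integrate over time, using $\int\one\{v\in A\}|A|^{-1}\,\mathrm dt\le h_v/\kappa$, which follows from \eqref{eq:rate}. The last claim holds by dominated convergence.
\end{proof}

We now turn to the saturated system. An \emph{$(i,k)$-run} is a run with $a=\infty$ that starts in phase $i$, with $z_v=h_v$ whenever $\alpha(v)\ge i$ and $z_v=0$ whenever $\alpha(v)<i-k$. The residual heights in $G_{[i-k,i)}$ are otherwise restricted only by \eqref{eq:adm}. The first $n$ phases involve only the finite set $G_{[i-k,i+n)}$, so such a run is well defined.

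\begin{Prop}\label{prop:sat}
There is a constant $\gamma\in(0,\infty)$ with the following property. Almost surely, for all $i$ and $k$, the first $n$ phases of an $(i,k)$-run have total duration $\gamma(s_{i+n+1}-s_{i+1})+o(n)$, uniformly over all $(i,k)$-runs.
\end{Prop}
\begin{proof}
Say that a saturated run is \emph{$k$-tidy at $j$} if all customers with $\alpha<j-k$ are gone when phase $j$ begins. A run that is $0$-tidy at $j$ continues as the unique $(j,0)$-run. We construct a shift-covariant set of spine indices of positive density, called \emph{cuts}, such that
\begin{equation}\label{eq:cut}
\text{for all $i,k$, every $(i,k)$-run is $0$-tidy at every cut beyond an index that depends only on $i$, $k$ and the marks.}
\end{equation}
Under P, all indices are cuts, since $\alpha(v)<j$ implies $v\preceq s_j$. Steps 1--3 deal with C.

\emph{Step 1: a bound on unfinished work.} Take the weights $g$ of Lemma~\ref{lem:wide}, with parameters $K\le k_0$ such that $\E g(0)<\delta p$. Suppose that a saturated run is $k$-tidy at $i$, and is not $k_0$-tidy at any of $i+1,\dots,j$. Throughout each phase $m\in[i,j)$, some customer with $\alpha\le m-k_0$ is present. The oldest such customer is active, and has span larger than $k_0$ by \eqref{eq:near}. Lemma~\ref{lem:wide} gives
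\begin{equation}\label{eq:untidy}
\delta(j-i)\le g(G_{[i-k,j)}).
\end{equation}
By \eqref{eq:lln}, this fails for some $j=j_0(i,k)$. So every $(i,k)$-run is $k_0$-tidy at some index in $(i,j_0]$.

Given $j\ge j_0$, apply \eqref{eq:untidy} starting from the last index $j-m\le j$ at which the run is $k_0$-tidy. This yields
\[
m\le M_j:=\max\{n\ge0:\ \delta n\le g(G_{[j-n-k_0,j)})\},
\]
and $M_j$ is finite by \eqref{eq:lln}. When phase $j$ begins, the customers with $\alpha<j$ therefore have total residual height at most
\[
Y_j:=h(G_{[j-M_j-k_0,j)}).
\]
This bound depends only on the marks.

\emph{Step 2: cuts.} Fix an integer $M$. Call $j+M$ a cut if $Y_j<M\delta\kappa/2$ and the groups $G_j,\dots,G_{j+M-1}$ are singletons. In phases $j,\dots,j+M-1$, the head is then the only possible active customer with $\alpha\ge j$. While customers with $\alpha<j$ remain, they make up at least half of the active set, and so receive total rate at least $\kappa/2$. These $M$ phases last at least $M\delta$. If $j\ge j_0$, all such customers are gone when phase $j+M$ begins. This proves \eqref{eq:cut}.

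\emph{Step 3: cuts exist for a suitable $M$.} Sample the marks under $\P^0$ and put $\zeta_0=\xi_0$. Let $\zeta_1,\zeta_2,\dots$ be further independent marks, conditioned to lie in the set $\mathcal B$ of Lemma~\ref{lem:spine}. Insert $m$ customers with marks $\zeta_1,\dots,\zeta_m$ directly after customer $0$. They become the spine customers $s_1,\dots,s_m$. The new sequence has law $\P(\,\cdot\mid\xi_0,\dots,\xi_m\in\mathcal B)$, which is absolutely continuous with respect to $\P^0$. It suffices to show that $M$ is a cut of the new sequence with positive probability, for some $M$ and $m$. We denote quantities in the new sequence by a superscript $(m)$.

Every new precedence relation passes through an inserted customer. Hence $G_j^{(m)}\subseteq G_j$ for $j<0$. Let $v$ belong to such a group. If originally $\beta(v)\le0$, the weight of $v$ is unchanged. If originally $\rho(v)>k_0$, its weight was already maximal. In the remaining case $|v|\le k_0$. Thus, for all $n$ and $m$,
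\[
g^{(m)}\big(G^{(m)}_{[-n,0)}\big)\le g(G_{[-n,0)})+\kappa^{-1}(2K+1)\,h([-k_0,k_0]).
\]
By \eqref{eq:lln}, $Y^*=\sup_mY_0^{(m)}$ is a.s.\ finite. Choose $M$ so that $Y^*<M\delta\kappa/2$ with probability larger than $1/2$.

Let $D(\zeta)$ be the set of original customers $v\ge1$ that would be descendants of $0$ in the original sequence if $0$ had mark $\zeta$. For $0\le j<m$, the group $G_j^{(m)}$ consists of the next inserted customer and of the set
\[
D(\zeta_j)\setminus\big(D(\zeta_{j+1})\cup\dots\cup D(\zeta_m)\big).
\]
For $m=j+1$ this set is a.s.\ finite, because groups are. Given $(\xi_v)_{v\ge1}$, the sets $D(\zeta_0),D(\zeta_1),\dots$ are i.i.d. So each element of $D(\zeta_j)$ a.s.\ belongs to a later one, and the displayed set is empty for all large $m$. For large $m$, the groups $G_0^{(m)},\dots,G_{M-1}^{(m)}$ are therefore singletons with probability larger than $1/2$. Hence cuts have positive probability, and by ergodicity positive density.

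\emph{Step 4: the constant.} Let $\sigma_j\ge\delta$ be the duration of phase $j$ in the $(u,0)$-run, where $u$ is the last cut with $u\le j$. The sequence $(\sigma_j)$ is stationary and ergodic under $\P^0$. Its sum between consecutive cuts $u<u'$ is at most $h(G_{[u,u')})/\kappa$, so $\E^0\sigma_0<\infty$ by \eqref{eq:lln}. By \eqref{eq:cut}, there is a cut $u$ from which on phase $j$ lasts $\sigma_j$ in every $(i,k)$-run. The earlier phases last at most $h(G_{[i-k,u)})/\kappa$ in total. Since $s_n/n\to1/p$, the claim holds with $\gamma=p\,\E^0\sigma_0$.
\end{proof}

The sets $G_{[u,u')}$ between consecutive cuts are our blocks. They need not be intervals of labels. As in \cite{BFF}, $1/\gamma$ is the mean size of a block divided by the mean time needed to serve it in saturation.

\subsection{Reduction to a Single-Server Queue}
Cuts need not separate the customers of an unsaturated run, because a remote customer may arrive and interfere at any moment. The next result controls this effect simultaneously for all arrival times.

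\begin{Prop}\label{prop:key}
For every $\varepsilon>0$ there are a constant $L$ and an a.s.\ finite function $N_0$ of the marks with the following property. Let $N\ge N_0$. If a run satisfies $q\ge L$, $f\ge-N$ and $a\le N$ throughout $[t,t')$, then
\begin{equation}\label{eq:key}
\gamma\big(f(t')-e(t)\big)-\varepsilon N\ \le\ t'-t\ \le\ \gamma\big(f(t')-f(t)\big)+\varepsilon N .
\end{equation}
\end{Prop}
\begin{proof}
Fix $\eta>0$. Below, ``eventually'' means a.s.\ for all large $N$, uniformly in the run and in the interval. On $[t,t')$ the system is non-empty, and only customers in $[-N,N]$ are active.

\emph{Step 1: few phases contribute little.} We claim that there is $\theta>0$ such that, eventually,
\begin{itemize}
\item any $\theta N$ phases occupy at most $\eta N$ time units of $[t,t')$;
\item any $\theta N$ of the gaps $s_{j+1}-s_j$ with $|s_j|\le N$ add up to at most $\eta N$.
\end{itemize}
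Indeed, by \eqref{eq:near}, at most $2K\theta N$ customers of span at most $K$ are active in these phases. The time they occupy is thus at most
\[
\kappa^{-1}\Big(2K^2\theta N+\sum_{|v|\le N}h_v\,\one\{\max(\rho(v),h_v)>K\}\Big).
\]
Take $K$ large and then $\theta$ small, and use the ergodic theorem. The gaps are integrable under $\P^0$, so the same truncation applies to them.

\emph{Step 2: most phases begin a saturated window.} Call a phase \emph{disturbed} if at each of its times some customer of span larger than $k$ is active. By Lemma~\ref{lem:wide}, we can fix $k$ so that, eventually, such customers are active for at most $\min(\eta,\delta\theta/4)N$ time units. Then at most $\theta N/4$ phases contained in $(t,t')$ are disturbed.

Given integers $n$ and $L'\ge k$, call an index $i$ \emph{typical} if
\begin{itemize}
\item in every $(i,k)$-run, the duration of the first $n$ phases is within $\eta n$ of $\gamma(s_{i+n+1}-s_{i+1})$;
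\item all labels in $G_{[i-k,i+n)}$ are at most $s_i+L'$.
\end{itemize}
This is a property of the marks. Using Proposition~\ref{prop:sat} and the ergodic theorem, fix first $n$ and then $L'$ so that, eventually, at most $\theta N/4$ indices with $|s_i|\le N$ are not typical, and at most $\theta N/(4n+4)$ customers in $[-N,N]$ have span larger than $L'$. Set $L=2L'$.

Call $i$ \emph{good} if it is typical, phase $i-1$ is not disturbed, the phases $i-1,\dots,i+n-1$ lie in $(t,t')$, and no customer of span larger than $L'$ arrives during these phases. Eventually, all but $\theta N$ of the phases that meet $[t,t']$ have a good index.

Let $i$ be good. At some time in phase $i-1$, all active customers have span at most $k$. At that time no customer with $\alpha<i-k$ is present, since the oldest one would be active and have span larger than $k$. The front is active, so $f>s_i-k$ by \eqref{eq:near}. Since $q\ge2L'$, we get $a\ge s_i+L'$. Thus all of $G_{[i-k,i+n)}$ has already arrived. Any later arrival with $\alpha<i-k$ has span larger than $L'$, so none occurs before phase $i+n-1$ ends.

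At the beginning of phase $i$, we may therefore declare all customers with $\alpha<i-k$ gone, and all others arrived, without changing the next $n$ phases. These phases are thus the first $n$ phases of an $(i,k)$-run.

\emph{Step 3: covering.} Scan the phases that meet $[t,t']$ in order. At a good index $i$, take the window of phases $i,\dots,i+n-1$ and move to $i+n$. At any other index, set that phase aside and move to the next. The windows contain at most $2N+1$ phases in total. In each window, the elapsed time is within $\eta n$ of $\gamma$ times the advance of the head. At most $\theta N$ phases are set aside, and Step 1 applies to them. So, eventually,
\begin{equation}\label{eq:head}
\big|t'-t-\gamma(e(t')-e(t))\big|\le(4+\gamma)\eta N .
\end{equation}
Since $e(t')\ge f(t')$, this gives the lower bound in \eqref{eq:key} if $\eta$ is small.

For the upper bound, let $t''$ be the first time in $[t,t']$ at which $e\ge f(t')+k$, and let $t''=t'$ if there is none. On $[t'',t')$ the front has span larger than $k$, by \eqref{eq:near}. Hence $t'-t''\le\eta N$. If $t''>t$, then $e(t'')\le f(t')+k+\eta N$ by the bound on gaps. Applying \eqref{eq:head} to $[t,t'')$ and using $e(t)\ge f(t)$, we obtain in all cases
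\[
t'-t\le\gamma(f(t')-f(t))+(5+2\gamma)\eta N+\gamma k .
\]
This proves the upper bound if $\eta$ is small.
\end{proof}

We shall mostly apply this to excursions of the backlog above the level $L$.

\begin{Cor}\label{cor:exc}
Let $\varepsilon>0$, and let $L$ be given by Proposition~\ref{prop:key} for $\varepsilon/2$. There is an a.s.\ finite function $N_1$ of the marks with the following property. Let $m\le0\le n$ and $n-m\ge N_1$. Consider any run, with arrival times $(t_j)$, such that $q_m<L$ and $q_j\ge L$ for $m<j<n$.
\begin{enumerate}
\item[(a)] If $q_n\ge L$, then $t_n-t_m\le(\gamma+\varepsilon)(n-m)$.
\item[(b)] If $q_n<L$, then $t_n-t_m\ge(\gamma-\varepsilon)(n-m)$.
\end{enumerate}
\end{Cor}
\begin{proof}
The backlog does not increase between arrivals. Put $N=n-m+L$. We have $f(t_m)>m-L$. Also $e(t_m)\le m+o(N)$ uniformly in $m$, because the spine has positive density. For (a), apply the upper bound in \eqref{eq:key} on $[t_m,t_n)$, where $f(t_n)\le n$. For (b), apply the lower bound on $[t_m,t')$, where $t'\le t_n$ is the first time at which $f>n-L$.
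\end{proof}

\subsection{Main Stability Results}
Let $X_N$ be the time needed to serve customers $1,\dots,N$ when they all arrive at once in an empty system. A \emph{stationary regime} is a two-sided sequence of states at arrival epochs that obeys the dynamics and, with labels counted from the arriving customer, is jointly stationary with the input.

\begin{Th}\label{th:erg}
Assume E, and either C or P. Then $X_N/N\to\gamma$ a.s. Put $\Lambda_c=1/\gamma$.
\begin{enumerate}
\item[(i)] Let $\Lambda<\Lambda_c$. There is a stationary sequence $(Q_n)$ of finite random variables such that, a.s., from every finite initial configuration, $q_n\le Q_n$ for all large $n$. A stationary regime exists, possibly on an extension of the probability space.

Suppose in addition that the $\tau_n$ are i.i.d., independent of the marks, and unbounded. Then the stationary regime is unique and is a function of the past input. The system coincides with it after a finite time, from every finite initial configuration.

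\item[(ii)] Let $\Lambda>\Lambda_c$. Almost surely, for all large $B$, the system started with customers $-B,\dots,-1$ waiting at time $0$ satisfies
\begin{equation}\label{eq:growth}
\lim_{t\to\infty}\frac{W(t)}{t}=\frac{\Lambda}{\Lambda_c}-1 .
\end{equation}

Suppose in addition that the $\tau_n$ are i.i.d., independent of the marks, and not bounded away from zero. Then \eqref{eq:growth} holds a.s.\ from every finite initial configuration.
\end{enumerate}
\end{Th}

Section~\ref{ss:periodic} shows that neither additional hypothesis can simply be omitted. Poisson arrivals satisfy both. With Poisson arrivals and i.i.d.\ marks, the ordered list of customers present, with their marks and residual heights, is a Markov process. We call the system positive recurrent, null recurrent or transient according to the type of the empty state.

\begin{Th}\label{th:poi}
Assume C and $\E h_0<\infty$. Let the arrival times be Poisson with intensity $\Lambda$, independent of the marks.
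\begin{enumerate}
\item[(i)] If $\Lambda<\Lambda_c$, the system is positive recurrent. From every finite initial configuration, the law of the configuration at time $t$ converges in total variation to the unique stationary law.
\item[(ii)] If $\Lambda>\Lambda_c$, the system is transient, and \eqref{eq:growth} holds a.s.\ from every finite initial configuration.
\item[(iii)] If $\Lambda=\Lambda_c$ and the covering condition A3 holds, the system is null recurrent.
\end{enumerate}
\end{Th}

\section{Examples}\label{sec:ex}

\subsection{A Stability Region That Is Not an Interval}
The following network meets all the hypotheses of \cite{BFF} on the model and its input, except A3.

\begin{Th}\label{th:ex}
There is a PHWG model in the plane, with Poisson arrivals, i.i.d.\ locations on five points, balls of constant radius and unit heights, and there are intensities $0<\Lambda_1<\Lambda_2<\Lambda_3$, such that the system is positive recurrent at $\Lambda_1$ and $\Lambda_3$ and transient at $\Lambda_2$.
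\end{Th}

The mechanism is as follows. One link makes progress essentially only when two others are both silent. In moderate traffic these two transmit almost independently. In heavy traffic they are blocked and released together, so their silent periods coincide.

\begin{proof}
\emph{The network.} The sites are
\[
o=(0,0),\quad u_1=(-\tfrac{\sqrt3}2,\tfrac12),\quad u_2=(\tfrac{\sqrt3}2,\tfrac12),\quad u_3=(0,-1),\quad y=(0,1.8).
\]
All radii equal $0.6$. Customers at the same site conflict, and the only other conflicts are between $o$ and the $u_i$. We call $\{o,u_1,u_2,u_3\}$ the \emph{star}. Take $l(r)=l_0\one\{r\le1.6\}$. Among customers that can be active together, the only interference is then between $y$ and $u_1$, and between $y$ and $u_2$. Choose $b$ and $l_0$ in \eqref{eq:shannon} so that the rate is $1$ with no interferer and $0.01$ with one.

The arrival rates at $o,u_1,u_2,u_3,y$ are $\lambda$ times $\eta$, $0.005$, $0.005$, $1$, $0.4$, where $\eta>0$ will be small. For small $\lambda$ the system is positive recurrent, because its total residual height is dominated by that of a single server of speed $\kappa$.

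\emph{A reference system.} Consider the star with a permanently active customer at $y$. Service times are then $100$ at $u_1,u_2$ and $1$ at $o,u_3$. Let $T$ be the time between two arrivals at $o$, and let $H_i$ be the total service time brought to $u_i$ in that period. Put $\widehat\sigma=1+\max_iH_i$ and $\mathcal E=\lambda\eta T$. The variable $\mathcal E$ is standard exponential, and the joint law of $(\mathcal E,H_1,H_2,H_3)$ does not depend on $\lambda$. As $\eta\to0$,
\begin{equation}\label{eq:scale}
\E\big\|\eta(H_1,H_2,H_3)-(\tfrac12,\tfrac12,1)\,\mathcal E\big\|\to0 .
\end{equation}
By Theorem~\ref{th:poi}, the reference system is positive recurrent for $\lambda<\lambda_*:=1/(\eta\E\widehat\sigma)$. We have $\lambda_*<1$, and $\lambda_*\to1$ as $\eta\to0$.

For $\lambda<\lambda_*$, let $\phi(\lambda)$ be the long-run fraction of time during which no customer is active at $u_1$ or $u_2$. The permanent customer is served at a mean rate between $\phi(\lambda)$ and $\phi(\lambda)+0.01$.

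Index the periods between arrivals at $o$ by $m$. The sojourn times of the customers at $o$ satisfy
\[
V_{m+1}=\max(V_m+\widehat\sigma_m-T_m,\ 1+R_m),
\]
where $R_m$ is the largest workload that the three queues $u_i$ would have at the end of period $m$ if they began it empty and unblocked. In stationarity,
\begin{equation}\label{eq:V}
V_0=\sup_{k\ge1}\Big(1+R_{-k}+\sum_{j=1}^{k-1}(\widehat\sigma_{-j}-T_{-j})\Big).
\end{equation}

\emph{Heavy traffic.} Fix $\eta$ and let $\lambda\uparrow\lambda_*$. The random walk in \eqref{eq:V} increases to a non-degenerate centered walk, so $V_0\to\infty$ in probability. Consider the time during which at least one customer of period $0$ is active at $u_1$ or $u_2$. It is always at most $H_1+H_2$, and it equals $\max(H_1,H_2)$ when $V_0\ge T_0$. Hence
\[
1-\phi(\lambda)\to\lambda_*\eta\,\E\max(H_1,H_2).
\]
By \eqref{eq:scale}, this limit tends to $1/2$ as $\eta\to0$. So for every small $\eta$ there is $\lambda_3\in(0.9,\lambda_*)$ with
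\begin{equation}\label{eq:hi}
\phi(\lambda_3)>0.4\,\lambda_3 .
\end{equation}

\emph{Moderate traffic.} Fix $\lambda=0.9$ and let $\eta\to0$. The mean of $R_m$ stays bounded, by comparison with three stationary M/D/1 queues. By \eqref{eq:scale}, the i.i.d.\ variables
\[
\Delta_j=\eta(1+R_{-j})+\big|\eta(\widehat\sigma_{-j}-T_{-j})+\mathcal E_{-j}/9\big|
\]
have mean tending to zero. The maximal ergodic inequality gives $\Delta^*:=\sup_kk^{-1}\sum_{j=1}^k\Delta_j\to0$ in probability. By \eqref{eq:V},
\[
\eta V_0\le\sup_{k\ge1}\Big(k\Delta^*-\frac19\sum_{j=1}^{k-1}\mathcal E_{-j}\Big)\to0\quad\text{in probability}.
\]

For $i=1,2$, compare site $u_i$ with the stationary M/D/1 queue of load $0.45$ that has the same arrivals and is never blocked. The virtual waiting time at $u_i$ dominates that of this queue. Just after the arrival at $o$ it equals $V_0$. Without further arrivals at $o$, it would reach zero after a time of conditional mean $V_0/0.55\le2V_0$. From then on the two queues agree until the next arrival at $o$. They therefore differ for a fraction of time at most $\E\min(2\lambda\eta V_0,1)$, which tends to zero. The two M/D/1 queues are independent, so $\phi(0.9)\to0.55^2=0.3025$. For small $\eta$,
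\begin{equation}\label{eq:lo}
\phi(0.9)+0.01<0.4\cdot0.9 .
\end{equation}

\emph{Return to the true system.} Fix $\eta$ so that \eqref{eq:hi} and \eqref{eq:lo} hold. Feed the true star and the reference star with the same arrivals, starting both empty. Service times in the true star are no longer than in the reference star. By induction on the labels, its customers leave no later. So it is empty whenever the reference star is.

Split time into i.i.d.\ cycles at the epochs when the reference star empties. Let $I_m$ be the work arriving at $y$ in cycle $m$, and let $O_m$ be the service given to the permanent customer in that cycle. Let $U_m$ be the true residual work at $y$ when the cycle begins. If $y$ is never empty in the cycle, which is the case when $U_m>O_m$, the two stars agree and $U_{m+1}=U_m-O_m+I_m$. Otherwise $U_{m+1}\le I_m$.

At $\lambda=\lambda_3$ we have $\E I_m<\E O_m$, by \eqref{eq:hi} and the renewal reward theorem. The sequence $U_m$ is dominated by the recursion $\bar U_{m+1}=(\bar U_m-O_m)^++I_m$, which then has a finite stationary solution. This solution vanishes with positive probability, because $\P(I_m=0,\ O_m>x)>0$ for all $x$. The whole network is thus empty at the start of a positive fraction of the cycles, and it is positive recurrent.

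At $\lambda=0.9$ we have $\E I_m>\E O_m$ by \eqref{eq:lo}. By the law of large numbers, if $U_0$ is large, then $U_m>O_m$ for all $m$ with positive probability. A burst of arrivals at $y$ leads to such a state from the empty state. Hence the network is transient.
\end{proof}

\subsection{Non-Poisson Input}\label{ss:periodic}
The following examples show that the remaining hypotheses of Theorem~\ref{th:erg} cannot simply be omitted. They live on the line, with unit heights and rate $1$ in the absence of interference. The function $l$ is constant up to a given range and zero beyond it. Periodic sequences are made stationary by a uniform shift.

\subsubsection{Two Stationary Regimes Below $\Lambda_c$}
Let four types $o,u,v,y$ arrive cyclically in this order at the integer times. Their locations are $0,2,1,0$, and their exclusion sets are $[-3,3]$, $[1,3]$, $\{1\}$, $\{0\}$. The range is $1$, and one interferer halves the rate. Customers of type $o$ are posts. In saturation $u$ and $y$ are served together at full rate, so $\Lambda_c=4/3>1=\Lambda$.

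In one stationary regime, every customer is served on arrival. In another, $o$ waits for one time unit. Then $v$ and $y$ start together and take two units, so the next $o$ also waits for one unit.

\subsubsection{A Stable Start Above $\Lambda_c$}
Keep the integer arrival times, and draw the types independently and uniformly from $\{o,v,y\}$. Let one interferer reduce the rate to $1/3$. The saturated system works at total rate $1$ or $2/3$, the latter for a positive fraction of the time. Hence $\Lambda_c<1=\Lambda$. Yet from the empty state every customer is served alone, on arrival.

\subsubsection{Dependent Marks Without Posts}
Let customers $(-,k)$ and $(+,k)$ arrive in this order, for $k\in\mathbb Z$. For odd $k$, customer $(\pm,k)$ sits at $\pm1$ with radius $1/2$. For even $k$ it sits at $\pm3$ with radius $2$, except that the customers $(-,8j)$ and $(+,8j+4)$ have radius $3$. These exceptions connect the two sides. The range is $2$, and one interferer halves the rate.

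If customer $1$ has sign $-$, the two sides advance in step, their odd customers interfere, and $X_N/N\to3/4$. If it has sign $+$, they stay one step apart, and $X_N/N\to1/2$. So for dependent marks, connectedness alone does not even determine a saturation throughput.

\section{Discussion and Open Questions}\label{sec:open}

\subsection{Connection to the Saturation Rule}
In \cite{BF95}, monotonicity provides the comparison between a system and its saturated version. Here the comparison rests on Proposition~\ref{prop:sat}, which says that the saturated throughput is insensitive to finite perturbations. Assumptions C and P enter the proof of Theorem~\ref{th:erg} only through that proposition and Lemma~\ref{lem:spine}. The theorem therefore holds for any stationary ergodic marks for which these two statements can be checked.

\subsection{Open Problems}
\begin{enumerate}
\item Our space may be unbounded, but the total arrival rate is finite. We do not treat homogeneous rain on all of $\mathbb R^d$, which is also raised in \cite{BFF}. Is there a sharp threshold in that case?
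\item Does null recurrence at $\Lambda_c$ hold under C alone? Our proof uses the exponential tail of the block sizes under A3.
\item In the general case of Theorem~\ref{th:erg}(i), is there always a stationary regime that is a function of the input?
\end{enumerate}

\section{Appendix}

\subsection{Stationary Ergodic Input, Proof of Theorem~\ref{th:erg}}

\subsubsection{The Saturation Limit}
Fix $\varepsilon>0$ and take $L$ from Proposition~\ref{prop:key}. Let customers $1,\dots,N$ arrive at time $0$, and let $t'$ be the time at which the backlog falls below $L$. Then $N+1-L<f(t')\le N+1$, so \eqref{eq:key} gives $|t'-\gamma N|\le\varepsilon N+O(1)$. The remaining customers leave within time $h((N-L,N])/\kappa=o(N)$. Hence $X_N/N\to\gamma$.

\subsubsection{The Stationary Bound}
Let $\Lambda<\Lambda_c$. Choose $\varepsilon$ with $\gamma+\varepsilon<1/\Lambda$, and take $L$ and $N_1$ from Corollary~\ref{cor:exc}. Let $\mathcal R_n$ be the family of runs that are driven by the actual arrival times and start just before the arrival of some customer $m\le n$, with $q_m<L$. Let $Q_n$ be the supremum of $q_n$ over $\mathcal R_n$. This sequence is stationary, and $Q_n$ is a function of $(\tau_v,\xi_v)_{v<n}$.

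Consider a run in $\mathcal R_0$ with $q_0\ge L$, and let $m<0$ be the last index with $q_m<L$. By Corollary~\ref{cor:exc}(a), either $|m|<N_1$ or $|t_m|\le(\gamma+\varepsilon)|m|$. Since $t_m/m\to1/\Lambda$, only finitely many $m$ satisfy one of these conditions. As $q_0<|m|+L$, we get $Q_0<\infty$ a.s.

Any run driven by the actual arrival times has $q_m<L$ for some $m$. Otherwise \eqref{eq:key} would give $t_N\le(\gamma+\varepsilon)N+O(1)$. From that index on, $q_n\le Q_n$.

\subsubsection{Existence of a Stationary Regime}
We first check continuity. For a fixed finite set of customers and no arrivals, the trajectory depends continuously on the initial state $z$, uniformly in time. The proof is by induction on the number of non-zero coordinates of $z$.

Let states $z'$ tend to $z$. If $z_v=0$, then by \eqref{eq:adm} customer $v$ is gone or active in $z'$. By \eqref{eq:rate}, all such customers leave within time $o(1)$, during which the other coordinates move by $o(1)$. This settles the case $z=0$. Otherwise, we may now assume that $z'$ and $z$ have the same support. The two trajectories then have the same velocity until, up to $o(1)$, the first departure from $z$. At that time they are $o(1)$ apart, and the induction hypothesis applies.

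We now use the averaging construction of \cite{AK}. Encode the state found by customer $n$ as $Z_n=(z_{n-j}/h_{n-j})_{j\ge1}$, a point of the compact metrizable space $[0,1]^{\mathbb N}$. Start the system empty at $t_{-U}$, where $U$ is uniform on $\{1,\dots,N\}$ and independent of the input. Put $Z_n=0$ for $n\le-U$. The joint laws of the input and of $(Z_n)$ are tight as $N\to\infty$, and every limit point is shift-invariant.

Fix $n$. For a given input, let $F_n$ be the set of pairs $(Z_n,Z_{n+1})$ in which $Z_n$ is a state with backlog at most $Q_n$ and $Z_{n+1}$ is its successor under the dynamics. This set is compact, by continuity and because \eqref{eq:adm} is a closed condition. The distance from $(Z_n,Z_{n+1})$ to $F_n$ vanishes with probability tending to one. It is bounded, measurable in the input, and $1$-Lipschitz in the states. The law of the input does not depend on $N$, so by Lusin's theorem the mean of this distance passes to the limit. Every limit point is therefore a stationary regime.

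\subsubsection{Uniqueness and Coupling}
Under the additional hypothesis of (i), the event
\[
E_n=\{\kappa\tau_n>h([n-Q_n,n])\}
\]
has positive probability, since $\tau_n$ is independent of the right-hand side. By ergodicity it occurs for infinitely many $n$ of each sign. On $E_n$, customer $n+1$ finds the system empty in every run of $\mathcal R_n$.

Hence the state found by a given customer, in the run started empty at $t_m$, is eventually constant as $m\to-\infty$. This defines a stationary regime $(Z_n)$ that is a function of the past input. Every run belongs to $\mathcal R_n$ from some index on, so it merges with this regime. If $(Z'_n)$ is any stationary regime, then $\P(Z'_n\ne Z_n)$ does not depend on $n$ and tends to zero. This proves (i).

\subsubsection{Instability}
Let $\Lambda>\Lambda_c$. Choose $\bar\gamma$ and $\varepsilon$ with $1/\Lambda<\bar\gamma<\gamma-\varepsilon$, and take $L$ and $N_1$ from Corollary~\ref{cor:exc}.

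We first show that \eqref{eq:growth} holds for every run with $q_n\ge L$ for all large $n$. The lower bound in \eqref{eq:key} gives $\gamma f(t_N)\le t_N+\varepsilon N+O(1)$, so $q_N\to\infty$. Proposition~\ref{prop:key} therefore applies with any accuracy, from a sufficiently late fixed time. Suppress the arrivals after customer $N$ and argue as for $X_N$. This gives $t_N+W(t_N)=\gamma N+o(N)$. Since $t+W(t)$ is constant between arrivals while the system is non-empty, \eqref{eq:growth} follows.

Now let customers $-B,\dots,-1$ arrive at time $0$, and put $m=L-1-B$. Then $q_m<L$, and $q_j\ge L$ for $m<j\le0$. For large $B$ we have $-m\ge N_1$, and $t_n\le\bar\gamma(n-m)$ for all $n\ge0$. By Corollary~\ref{cor:exc}(b), there is no first $n>0$ with $q_n<L$. This proves the first claim of (ii).

Under the additional hypothesis of (ii), choose a constant $B$ such that $\P(N_1\le B,\ h_{-L}\ge h_*)>0$. Let $E$ be the intersection of this event with
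\[
\{t_B-t_{-L}<\delta,\quad |t_n|\le\bar\gamma|n|\ \text{ for all } n\in\mathbb Z\}.
\]
The latter event is independent of the marks. It has positive probability, because finitely many $\tau_n$ can be arbitrarily small, and a random walk with negative drift stays non-positive with positive probability. So $\P(E)>0$.

On $E$, in any run begun before $t_{-L}$, customer $-L$ is still present at time $t_B$. Thus $q_j\ge L$ for $0\le j\le B$. By Corollary~\ref{cor:exc}(b), the run cannot have both $q_m<L$ for some $m<0$ and $q_n<L$ for some $n>0$. Infinitely many forward shifts of $E$ occur. Hence every run has $q_n<L$ for only finitely many $n$, and \eqref{eq:growth} holds. \hfill$\square$

\subsection{Poisson Input, Proof of Theorem~\ref{th:poi}}
Part (ii) is contained in Theorem~\ref{th:erg}.

For (i), the arrivals that find the system empty are regeneration points. They have positive density, because they eventually include every $n+1$ for which $E_n$ occurs. A cycle therefore has a finite mean number of customers and, by Wald's identity, a finite mean duration. This duration has a density, since it includes an independent exponential idle period. A regenerative process with a finite delay and with a spread-out cycle length of finite mean converges in total variation \cite[Section VI.1]{Asm}. The limit does not depend on the initial configuration, so it is the only stationary law.

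For (iii), we use the zigzag blocks of \cite[Section III-B]{BFF}. Apart from the first one, these blocks, together with their interarrival times, are i.i.d. Each begins and ends with a post. The block size $J$ is a constant multiple of a geometric variable. Given $J$, a block is a concatenation of at most $J$ pieces, each distributed as a fixed number of marks conditioned on one of three events of positive probability.

Let $H$ be the total height of a block, and let $\widehat\sigma\le H/\kappa$ be the time needed to serve it in saturation. Let $T$ be the time from its first arrival to the first arrival of the next block. The description above gives $\E[H\mid J]\le CJ$ for a constant $C$. Given the marks, $T$ is a sum of $J$ independent exponential variables. Therefore
\begin{equation}\label{eq:mom}
\E[H(1+T)^2]<\infty .
\end{equation}
The law of large numbers gives $\gamma=\E\widehat\sigma/\E J$. So $\Lambda_c$ agrees with the threshold of \cite{BFF}, and at $\Lambda=\Lambda_c$ the variable $\widehat\sigma-T$ is centered. It is non-degenerate, since $T$ has a density given the marks.

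Let $W_m$ be the waiting time of the first customer of block $m$. This is a Markov chain. If $T_m\le W_m$, the block is served in saturation, and $W_{m+1}=W_m+\widehat\sigma_m-T_m$. If $T_m>W_m$, all earlier blocks are gone when block $m+1$ begins to arrive, so $W_{m+1}\le H_m/\kappa$.

Number the i.i.d.\ blocks from $0$, start from $W_0=x$, and let $\nu=\min\{m\ge0:T_m>W_m\}$. Up to time $\nu$, the chain is a centered random walk that stays non-negative. Hence $\nu<\infty$ a.s.

Split a path of this walk at its first minimum. By duality, the occupation measure of the walk killed below zero is obtained by convolving two renewal measures: that of the strict descending ladder heights, started at $x$ and restricted to $[0,\infty)$, and that of the weak ascending ladder heights. Each gives uniformly bounded mass to unit intervals. For a path that ends in $[y,y+1)$, the minimum lies in $[0,y+1)$. Thus, uniformly in $x$,
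\[
\sum_{m\ge0}\P_x\big(\nu\ge m,\ W_m\in[y,y+1)\big)\le C'(1+y),\qquad y=0,1,2,\dots
\]
Block $m$ is independent of $W_m$ and of the event $\{\nu\ge m\}$. So, by \eqref{eq:mom},
\begin{equation}\label{eq:green}
\frac{\E_xH_\nu}{\kappa}\le\frac{C'}{\kappa}\sum_{y\ge0}(1+y)\,\E[H\,\one\{T>y\}]=:C_*<\infty\qquad\text{for all }x .
\end{equation}

It follows that $\P_x(W_{\nu+1}\le2C_*)\ge1/2$ for all $x$. The chain therefore visits $[0,2C_*]$ infinitely often. From there, the system empties if the last interarrival time of the block exceeds $2C_*+H/\kappa$. This event has a fixed positive probability. Hence the empty state is recurrent.

Finally, suppose that $\E_x\nu<\infty$. Wald's identity and \eqref{eq:green} give
\[
x=\E_x[W_\nu+\widehat\sigma_\nu-T_\nu]\le\E_x\widehat\sigma_\nu\le C_* .
\]
So $\E_x\nu=\infty$ whenever $x>C_*$. The system does not empty before block $\nu$ begins to arrive. A burst of arrivals produces, with positive probability, a block with waiting time larger than $C_*$ during the first busy period. The mean number of customers in a cycle is therefore infinite, and by Wald's identity so is its mean duration. \hfill$\square$

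\end{document}
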